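\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nuc}{nuc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\title{Omitting a single type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Classes of C*-algebras defined by local approximation are seldom axiomatizable in
the logic of metric structures (\cite{BYBHU}). Carlson, Cheung, Farah,
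Gerhardt-Bourke, Hart, Mezuman, Sequeira and Sherman proved in \cite{CCF} that
separable UHF algebras and separable AF algebras are nevertheless characterized
by omitting countably many types. Their lists contain one type for every length of
a tuple and every degree of precision. Similar lists for nuclear algebras, and for
several other classes, were found in \cite[\S 5.7]{Memoir}. In the AF case the
precision can be kept fixed (\cite[Proposition~7.1]{CSSWW}), but that result still
uses tuples of all lengths.

We reduce the lists for UHF, AF and nuclear algebras to one type in one variable.
We then determine, under a hypothesis that concerns only subhomogeneous algebras,
which classes of AF algebras can be characterized by omitting types at all.
Finally we treat two classes for which no such characterization seems to have been
known: the exact algebras, and the bootstrap class, which was one of the
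motivations for \cite{CCF}.

A separable C*-algebra is AF if it is an inductive limit of finite-dimensional
C*-algebras. It is UHF if these can be taken to be full matrix algebras; no unit is
required. The \emph{bootstrap class} consists of the separable nuclear C*-algebras
that satisfy the Universal Coefficient Theorem (UCT). An algebra is
\emph{$n$-subhomogeneous} if its irreducible representations have dimension at
most~$n$, and \emph{subhomogeneous} if this holds for some $n$.

\begin{theorem}\label{T.one}
Each of the following classes of separable C*-algebras is characterized by omitting
a single type in a single variable:
\begin{enumerate}
\item the AF algebras,
\item the UHF algebras,
\item the nuclear algebras.
\end{enumerate}
\end{theorem}

The number of types and the number of variables are both optimal, and quantifiers
cannot be avoided (Proposition~\ref{P.optimal}).

Call a class $\cK$ of AF algebras \emph{tame} if for every $n$ there is a theory
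$T_n$ such that an $n$-subhomogeneous AF algebra satisfies $T_n$ exactly when it
lies outside $\cK$. This is automatic if $\cK$ contains all subhomogeneous AF
algebras, or none of them. The Jiang--Su algebra is denoted by $\cZ$.

\begin{theorem}\label{T.classes}
Let $\cK$ be either a tame class of AF algebras, or a class of separable, unital,
exact, $\cZ$-stable C*-algebras. The following are equivalent.
\begin{enumerate}
\item $\cK$ is characterized by omitting countably many types.
\item $\cK$ is characterized by omitting a single type in two variables.
\item $\cK$ is coanalytic and closed under taking elementary submodels.
\end{enumerate}
\end{theorem}

Tameness cannot be dropped (see \S\ref{S.classes}).

\begin{theorem}\label{T.exact}
The class of separable exact C*-algebras is characterized by omitting countably
many quantifier-free types.
\end{theorem}

\begin{theorem}\label{T.UCT}
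The bootstrap class is $G_\delta$, and it is definable by uniform families of
existential formulas. In particular, it is characterized by omitting countably many
types.
\end{theorem}

Theorem~\ref{T.exact} should be compared with the result of Goldbring and Sinclair
(\cite{GS}) that the $1$-exact operator systems are not \emph{uniformly} definable
by a sequence of types. We claim no uniformity in
Theorems~\ref{T.one}--\ref{T.exact}. In particular, Farah's question whether exact
C*-algebras are uniformly definable (see \cite{GS}) is not settled here.

Theorem~\ref{T.UCT} answers Goldbring's question whether the UCT is an
$L_{\omega_1,\omega}$ property of nuclear C*-algebras
(\cite[Question~5.12]{Gol}). The UCT was shown to be an analytic condition in
\cite[Theorem~3.27]{PST}; for the complexity of AF and nuclear algebras see
\cite{Kania}. Together, Theorems~\ref{T.classes} and~\ref{T.UCT} show that the
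unital algebras covered by the Elliott classification theorem are characterized by
omitting a single type (Corollary~\ref{C.classifiable}).

The first three theorems come from one observation. An element of an exact algebra
can resemble the universal contraction for only a finite number of steps, while in
an algebra that is not subhomogeneous this number can be made as large as we like.
Such an element therefore acts as a clock, and a type can use the time at which the
clock stops to select one of infinitely many conditions. That omitting partial types
can encode complete coanalytic problems was discovered, for other metric
structures, by Farah and Magidor (\cite{FM}).

\subsection*{A remark on terminology}
Types are partial types over the empty set, in finitely many variables, and the
variables range over contractions. Classes consist of separable C*-algebras and are
closed under isomorphism. A class is \emph{characterized by omitting} a family of
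types if its members are precisely the separable C*-algebras that realize none of
them. We count the zero algebra as a full matrix algebra, write $A^+$ for $A$ with a
new unit adjoined, and let $\bbN=\{1,2,\dots\}$.

\section{Types and codes}\label{S.types}

Let $S_m$ be the compact metrizable space of complete $m$-types of the theory of
C*-algebras. A \emph{definable predicate} is a continuous function on $S_m$. We
identify an $m$-type with the set of its completions. In this way the $m$-types are
exactly the closed subsets of $S_m$ (see \cite[\S 1]{FM}), so finite unions and
arbitrary intersections of $m$-types are $m$-types. An algebra \emph{realizes} a
subset of $S_m$ if the type of one of its tuples belongs to that subset.

For $1\leq m\leq\infty$ consider the $*$-polynomials without constant term in $m$
variables over $\bbQ+i\bbQ$. Let $\Xi_m$ be the space of C*-seminorms on these
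polynomials for which every variable has norm at most $1$. It is compact and
metrizable in the topology of pointwise convergence. A tuple of contractions
determines a point of $\Xi_m$, its quantifier-free type. For finite $m$, the
resulting map $S_m\to\Xi_m$ is continuous, and the closed subsets of $\Xi_m$ are the
types consisting of quantifier-free conditions.

Write $\Xi=\Xi_\infty$, and let $A_\xi$ be the C*-algebra determined by $\xi\in\Xi$.
A class $\cK$ is called coanalytic, or $G_\delta$, if its set of \emph{codes}
$\{\xi:A_\xi\in\cK\}$ is. The value of a formula at a tuple of polynomials in
$A_\xi$ is a Borel function of $\xi$, because quantifiers can be evaluated on a
countable dense set (cf.\ \cite[Proposition~5.1]{FTT}).

A class is \emph{definable by uniform families of formulas}
(\cite[\S 5.7]{Memoir}) if there are countably many sequences $(\psi_j)_j$ of
nonnegative definable predicates, each sequence having common variables and a common
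modulus of continuity, such that $A$ is in the class if and only if
$\inf_j\psi_j$ vanishes on $A$ for each of the sequences. Such a class is
characterized by omitting the types $\bigcap_j\{\psi_j\geq 1/n\}$.

Let $\cU$ be the universal C*-algebra generated by a contraction $u$. For
$q\in\cU$ and a contraction $x$, let $q(x)$ be the image of $q$ under the
$*$-homomorphism $u\mapsto x$. Since $q$ is a norm limit of $*$-polynomials, the map
$x\mapsto q(x)$ commutes with $*$-homomorphisms, has a modulus of uniform continuity
that does not depend on the algebra, and is $*$-strongly continuous on the unit ball
of $B(H)$. If $\|q\|\leq1$ it induces continuous self-maps of $S_1$ and $\Xi_1$. Fix
a dense sequence $(p_j)$ in the unit ball of $\cU$.

For a contraction $x\in A$ define
\begin{align*}
\delta(x)&=\inf\{\dist(x,F): F\subseteq A\text{ is a finite-dimensional subalgebra}\},\\
\mu(x)&=\inf\{\dist(x,F): F\subseteq A\text{ is a full matrix subalgebra}\},\\
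\nu(x)&=\inf_{\varphi,\psi}\ \sup_j\ \tfrac1j\|\psi\varphi(p_j(x))-p_j(x)\|.
\end{align*}
In the last line $\varphi\colon A\to M_k$ and $\psi\colon M_k\to A$ are completely
positive contractive (c.p.c.) maps and $k$ is arbitrary.

\begin{lemma}\label{L.usc}
The functions $\delta$, $\mu$ and $\nu$ depend only on the type of $x$, and they are
upper semicontinuous on $S_1$.
\end{lemma}

\begin{proof}
For a fixed finite-dimensional algebra $F$, the distance from $x$ to the union of
the $*$-homomorphic images of $F$ in $A$ is a definable predicate, because the
matrix unit relations are stable (\cite[\S 2]{CCF}). Both $\delta$ and $\mu$ are
infima of such predicates. For fixed $k$ and $N$ the predicate
\[
\nuc_k(a_1,\dots,a_N)=\inf_{\varphi,\psi}\max_{j\leq N}\|\psi\varphi(a_j)-a_j\|
\]
is definable (\cite[\S\S 5.8--5.9]{Memoir}). The predicates
$\nuc_k(p_1(x),\frac12p_2(x),\dots,\frac1Np_N(x))$ converge uniformly as
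$N\to\infty$, and $\nu$ is the infimum over $k$ of their limits.
\end{proof}

\section{Universal contractions and clocks}\label{S.clocks}

We begin with a standard device for packing several elements into one
(cf.\ \cite{OZ}).

\begin{lemma}\label{L.pack}
If $a_1,\dots,a_L$ are self-adjoint elements of a unital C*-algebra, then
$M_L(C^*(1,a_1,\dots,a_L))$ is generated by a single element.
\end{lemma}

\begin{proof}
Take $h+ik$, where $h=\sum_j je_{jj}$ and
$k=\sum_j e_{jj}\otimes a_j+\sum_{j<L}(e_{j,j+1}+e_{j+1,j})$. The $e_{jj}$ are
spectral projections of $h$, and cutting $k$ by them yields the elements
$e_{j,j+1}$ and $e_{jj}\otimes a_j$.
\end{proof}

Call a contraction $x$ \emph{$n$-universal} if
\[
\|p_j(x)\|\geq\|p_j\|-1/n\qquad\text{for all }j\leq n.
\]
This is a closed quantifier-free condition, and it becomes stronger as $n$ grows. If
a $*$-homomorphism sends $x$ to an $n$-universal element, then $x$ is
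$n$-universal.

\begin{lemma}\label{L.universal}
\begin{enumerate}
\item If contractions $x_\alpha$ converge $*$-strongly to an $(n+1)$-universal
operator, then $x_\alpha$ is eventually $n$-universal.
\item There are integers $d(1)<d(2)<\dots$ and $n$-universal contractions
$c_n\in M_{d(n)}$.
\item No element of an exact C*-algebra is $n$-universal for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the norm is strongly lower semicontinuous. For (2), represent
$\cU$ faithfully, compress $u$ to finite-dimensional subspaces, and apply (1).

An element as in (3) would generate a copy of $\cU$. By Lemma~\ref{L.pack},
$M_4(C^*(F_2))$ is a quotient of $\cU$. Exactness passes to subalgebras and
quotients (Kirchberg), and the full group algebra $C^*(F_2)$ is not exact
(Wassermann); see \cite{BO} for both facts.
\end{proof}

We need to store many clocks in one element. For a contraction $c$ in a unital
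C*-algebra let
\[
w_n(c)=2^{-n}(1+c/10).
\]
The contraction $w_n(u)$ is invertible in $\cU^+$, and therefore generates $\cU^+$.
So we can fix $q_n$ in the unit ball of $\cU$ with $q_n(w_n(u))=u$. It follows that
\begin{equation}\label{E.decode}
q_n(w_n(c))=c\qquad\text{for every contraction $c$ in a unital C*-algebra.}
\end{equation}

\begin{lemma}\label{L.clocks}
\begin{enumerate}
\item If $A$ has an irreducible representation of dimension at least $d(k)$, then for
every $n$ there is $z\in A$ such that $\|z\|\leq2^{1-n}$ and $q_n(z)$ is
$k$-universal.
\item If $A$ is not subhomogeneous and $r\in\bbN^\bbN$, then there is a contraction
$z\in A$ such that $q_n(z)$ is $r(n)$-universal for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Kadison's transitivity theorem, a subalgebra of $A$ maps onto $M_{d(k)}$.
Lift $w_n(c_k)$ to an element $z$ of the same norm and use \eqref{E.decode}.

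(2) We claim that for every $N$, an algebra $B$ that is not subhomogeneous has two
orthogonal hereditary subalgebras, the first having an irreducible representation of
dimension at least $N$ and the second not subhomogeneous.

By Kadison transitivity there are an irreducible representation $\pi$ and a positive
contraction $a\in B$ such that $0$ and $1$ are both eigenvalues of $\pi(a)$ of
multiplicity at least $N$. For an open interval $I$ let
$B_I=\overline{f(a)Bf(a)}$, where $f$ is a continuous nonnegative function that is
nonzero exactly on $I$. If $\sigma$ is an irreducible representation of $B$, then
$\sigma(B_I)$ acts irreducibly on the range of $\chi_I(\sigma(a))$ whenever this
range is nonzero. As $(-\infty,2/3)$ and $(1/3,\infty)$ cover $\bbR$, one of
$B_{(-\infty,2/3)}$ and $B_{(1/3,\infty)}$ is not subhomogeneous. These algebras are
orthogonal to $B_{(2/3,\infty)}$ and $B_{(-\infty,1/3)}$, respectively, and $\pi$
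gives irreducible representations of dimension at least $N$ of the latter two. This
proves the claim.

Applying the claim repeatedly, we obtain pairwise orthogonal subalgebras $B_n$ of $A$
such that $B_n$ has an irreducible representation of dimension at least $d(r(n))$.
Choose $z_n\in B_n$ by (1) and let $z=\sum_nz_n\in\bigoplus_nB_n$. The $n$-th
coordinate map sends $q_n(z)$ to $q_n(z_n)$.
\end{proof}

A clock can also be placed next to a given element without losing that element.

\begin{lemma}\label{L.side}
There is $g$ in the unit ball of $\cU$ with the following property. Suppose that
$y\in A$ has norm at most $1/4$, and that $D\subseteq A$ is a copy of $M_{d(n)}$
orthogonal to $y$. Let $x=y+w_1(c_n)$, where $w_1(c_n)$ is computed in $D$. Then $x$
is a contraction, $g(x)=y$, and $q_1(x)$ is $n$-universal.
\end{lemma}

\begin{proof}
Let $g=u\,f(\re u)$, where $f\colon[-1,1]\to[0,1]$ is continuous, equal to $1$ on
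$[-1/4,1/4]$, and equal to $0$ on $[2/5,1]$. The spectrum of $\re w_1(c_n)$ in $D$
lies in $[0.45,0.55]$. Hence $f(\re x)=1-1_D$ and $g(x)=y$. Also $q_1(x)$ is the
orthogonal sum of $q_1(y)$ and $c_n$.
\end{proof}

The next proposition says that in exact algebras one additional variable turns an
analytic set of types into a closed one.

\begin{prop}\label{P.analytic}
Let $X$ be $S_m$ or $\Xi_m$, with $m$ finite, and let $P\subseteq X$ be analytic.
There is a type $P^\sharp(\bar x,z)$ in $m+1$ variables, quantifier-free if
$X=\Xi_m$, with the following properties.
\begin{enumerate}
\item An exact algebra that realizes $P^\sharp$ realizes $P$.
\item An algebra that realizes $P$ and is not subhomogeneous realizes $P^\sharp$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $P\neq\emptyset$. Fix a metric on $X$ and a continuous map
$h\colon\bbN^\bbN\to X$ with range $P$. For $s\in\bbN^k$ let $P_s$ be the closure of
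\[
\{h(r): r(i)\leq s(i)\text{ for all }i\leq k\}.
\]
Let $P^\sharp$ say that, for all $k$ and all $s\in\bbN^k$,
\begin{quote}
the type of $\bar x$ is in $P_s$, or $q_i(z)$ is $s(i)$-universal for some
$i\leq k$.
\end{quote}
This is an intersection of finite unions of closed sets, so it is a type.

(1) Suppose that $(\bar x,z)$ realizes $P^\sharp$ in an exact algebra, and let
$t\in X$ be the type of $\bar x$. By Lemma~\ref{L.universal} there is
$f\in\bbN^\bbN$ such that $q_i(z)$ is not $f(i)$-universal for any $i$. Then
$t\in P_{(f(1),\dots,f(k))}$ for every $k$. Choose $r_k$ such that
$r_k(i)\leq f(i)$ for $i\leq k$ and $h(r_k)$ is within $1/k$ of $t$. Each coordinate
of the sequence $(r_k)$ is bounded, so a subsequence converges to some $r$. Then
$t=h(r)\in P$.

(2) Suppose that the type of $\bar x$ is $h(r)$. By Lemma~\ref{L.clocks} choose $z$
such that $q_i(z)$ is $r(i)$-universal for all $i$. Fix $s\in\bbN^k$. If
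$s(i)\leq r(i)$ for some $i\leq k$, then $q_i(z)$ is $s(i)$-universal. Otherwise
$h(r)\in P_s$.
\end{proof}

\section{Proof of Theorem~\ref{T.one}}\label{S.one}

For an upper semicontinuous function $\rho\colon S_1\to[0,\infty)$ define the
$1$-type
\[
\bt(\rho)=\bigcap_{n\in\bbN}\Bigl(\{q_1(x)\text{ is $n$-universal}\}
\cup\{\rho(x)\geq\tfrac1{10n}\}\Bigr).
\]
The three types of Theorem~\ref{T.one} are $\bt(\delta)$, $\bt(\mu)$ and
$\bt(\nu)$.

\begin{lemma}\label{L.t}
\begin{enumerate}
\item An exact algebra on which $\rho$ vanishes omits $\bt(\rho)$.
\item If $\rho(x)\geq1/10$ then $x$ realizes $\bt(\rho)$.
\item Suppose that there is $\e>0$ such that for every $n$ some contraction $x\in A$
has $\rho(x)\geq\e$ and $q_1(x)$ is $n$-universal. Then $A$ realizes $\bt(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{L.universal}(3), and (2) is immediate. For (3) take
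the element $x$ that corresponds to some $n_0\geq1/(10\e)$. It satisfies the first
alternative for $n\leq n_0$ and the second one for $n\geq n_0$.
\end{proof}

Thus AF, UHF and nuclear algebras omit $\bt(\delta)$, $\bt(\mu)$ and $\bt(\nu)$,
respectively. It remains to prove the three converses.

\subsection{AF and UHF algebras}

\begin{lemma}\label{L.RR0}
If $\delta(x)<1/10$ for every contraction $x\in A$, then $A$ has real rank zero.
\end{lemma}

\begin{proof}
Let $B\subseteq A$ be hereditary and let $a\in B$ be positive of norm $1$. Choose a
self-adjoint $k$ in a finite-dimensional subalgebra with $\|a-k\|<1/10$. Let
$e=\chi_{[1/4,\infty)}(k)$, and let $h$ be the inverse of $ke$ in $eAe$, so that
$\|h\|\leq4$. Then $y=ah$ satisfies $y=ye$ and $\|y-e\|<2/5$. Hence $y^*y$ is
invertible in $eAe$, and $p=y(y^*y)^{-1}y^*$ is a projection in $aAa\subseteq B$.
Since $py=y$, we have $\|(1-p)e\|<2/5$. From
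$a\leq\frac{11}{10}e+\frac14+\frac1{10}$ we get
\[
\|(1-p)a(1-p)\|\leq\tfrac{11}{10}\cdot\tfrac4{25}+\tfrac7{20}<\tfrac35.
\]
Repeat the argument with $(1-p)a(1-p)$ in the hereditary subalgebra $(1-p)B(1-p)$,
and continue. Adding up the projections obtained, we find projections $p\in B$ for
which $\|(1-p)a(1-p)\|$ is arbitrarily small. Taking $a$ to be a multiple of
$\sum_i(b_i^*b_i+b_ib_i^*)$ shows that $B$ has an approximate unit of projections. By
\cite[Theorem~2.6]{BP}, $A$ has real rank zero.
\end{proof}

We shall use Bratteli's theorem (\cite{Bra}) that a separable algebra is AF if each
of its finite subsets can be approximated arbitrarily well from finite-dimensional
subalgebras. We also use two theorems of Brown. An extension of an AF algebra by an
AF algebra is AF (\cite{Br82}). A hereditary subalgebra of a separable algebra is
stably isomorphic to the ideal that it generates (\cite{Br77}), so one of the two is
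AF if and only if the other is.

\begin{proof}[Proof of Theorem~\ref{T.one}(1)]
Let $A$ be separable and not AF. By Lemmas~\ref{L.t}(2) and~\ref{L.RR0} we may assume
that $A$ has real rank zero. We shall verify the hypothesis of Lemma~\ref{L.t}(3) for
$\rho=\delta$.

That hypothesis passes from a quotient of $A$ to $A$. Indeed, contractions lift to
contractions, and lifting can only increase $\delta(x)$ and the norms
$\|p_j(q_1(x))\|$. By the extension theorem a sum of two AF ideals is AF, so $A$ has a
largest AF ideal. The quotient by this ideal is nonzero, has real rank zero, and has
no nonzero AF ideal. Replacing $A$ by it, we may assume that no nonzero hereditary
subalgebra of $A$ is AF.

A separable commutative algebra of real rank zero is AF. So for every nonzero
projection $p$ the corner $pAp$ is noncommutative and has real rank zero, and hence
contains two nonzero orthogonal equivalent projections. Iterating, we see that every
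nonzero corner contains a copy of $M_N$ for every $N$. Fix nonzero matrix units
$(e_{ij})_{i,j\leq4}$ in $A$, and let $B=e_{11}Ae_{11}$. Then $B$ is not AF.

There are self-adjoint $a_1,a_2,a_3\in B$ that cannot be simultaneously approximated
arbitrarily well from finite-dimensional subalgebras of $B$. Otherwise every finite
set of self-adjoint elements could be so approximated, by induction on its size. For
the inductive step, a set that is close to a finite-dimensional algebra $F$ is close
to finitely many polynomials in two self-adjoint generators $b_1,b_2$ of $F$. To add
one more element $a$, approximate the triple $(b_1,b_2,a)$ sufficiently well.

Use $(e_{ij})_{i,j\leq3}$ to regard $M_3(B)$ as a subalgebra of $A$. By
Lemma~\ref{L.pack} there is $y\in M_3(B)$ such that $\|y\|\leq1/4$ and $C^*(y)$
contains $e_{11},a_1,a_2,a_3$. We claim that $\delta(y)>0$. If not, then these four
elements can be approximated arbitrarily well from a finite-dimensional subalgebra
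$F$ of $A$. Such an $F$ contains a projection close to $e_{11}$, so after conjugating
by a unitary of $A^+$ close to $1$ we may assume that $e_{11}\in F$. Then
$e_{11}Fe_{11}\subseteq B$ approximates $a_1,a_2,a_3$, a contradiction.

Choose $\e>0$ so that $\|g(x)-g(x')\|<\delta(y)$ whenever $x$ and $x'$ are
contractions with $\|x-x'\|<2\e$. Given $n$, take a copy of $M_{d(n)}$ in
$e_{44}Ae_{44}$ and let $x$ be as in Lemma~\ref{L.side}. Then $q_1(x)$ is
$n$-universal. If $\delta(x)<\e$, there is a contraction $x'$ in a finite-dimensional
subalgebra $F$ with $\|x-x'\|<2\e$. Then $g(x')\in F$ and $\|y-g(x')\|<\delta(y)$,
which is impossible. So $\delta(x)\geq\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.one}(2)]
Suppose that a separable algebra $A$ omits $\bt(\mu)$. Since $\mu\geq\delta$, it
omits $\bt(\delta)$ and is therefore AF. Also $\mu<1/10$ on the unit ball of $A$.

Let $p$ and $p'$ be nonzero projections in $A$. Applying the last inequality to
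$(p+ip')/2$, we find a full matrix subalgebra that contains self-adjoint elements
within $1/5$ of $p$ and of $p'$. It thus contains projections equivalent to $p$ and
to $p'$. Hence there is a projection $s$ such that both $p$ and $p'$ are finite
orthogonal sums of projections equivalent to $s$. By induction, the same holds for
any finite set of nonzero projections.

Now let $F\subseteq A$ be finite-dimensional, with matrix units $e^{(l)}_{ij}$.
Write $e^{(l)}_{11}=\sum_tv_{l,t}v_{l,t}^*$, where $v_{l,t}^*v_{l,t}=s$ for all $l$
and $t$. The partial isometries $e^{(l)}_{i1}v_{l,t}$ have the same source and
orthogonal ranges. The products of one of them with the adjoint of another span a
full matrix algebra containing $F$. So every finite subset of $A$ can be approximated
from full matrix subalgebras, and $A$ is UHF by the theorems of Glimm and Dixmier
(\cite{Gli}, \cite{Dix}).
\end{proof}

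\subsection{Nuclear algebras}

We need two facts from \cite[\S 2]{Haa}, in which $\bar b$ denotes $b$ as an element
of the conjugate algebra and tensor norms are minimal. First, if a finite von Neumann
algebra $N$ is not injective, then there are a nonzero central projection $z$ and
unitaries $u_1,\dots,u_m$ of $Nz$ with $\|\sum_iu_i\otimes\bar u_i\|<m$. Second,
\begin{equation}\label{E.CS}
\textstyle\|\sum_ia_i\otimes\bar b_i\|^2\leq
\|\sum_ia_i\otimes\bar a_i\|\,\|\sum_ib_i\otimes\bar b_i\|.
\end{equation}

\begin{lemma}\label{L.vN}
Let $M$ be a non-injective factor with separable predual, in standard form with
conjugation $J$. There are $y\in M$ with $\|y\|\leq1/4$, a nonzero projection
$e\in M$ orthogonal to $y$, and partial isometries $u_1,\dots,u_m$ in the weak
closure of $C^*(y)$ such that
\[
\textstyle\|\sum_iu_i\otimes\bar u_i\|<m=\|\sum_iu_iJu_iJ\|.
\]
\end{lemma}

\begin{proof}
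Choose matrix units $(e_{ij})_{i,j\leq4}$ in $M$ with $\sum_ie_{ii}=1$. The factor
$P=e_{11}Me_{11}$ is not injective. It has a non-injective semifinite von Neumann
subalgebra $Q$ that is the range of a conditional expectation, not necessarily normal.
If $P$ is semifinite, take $Q=P$. Otherwise $P\cong P\,\bar\otimes\,B(L^2(\bbR))$,
and we take the continuous core $Q=P\rtimes\bbR$. It is the fixed point algebra of an
action of $\bbR$ on $P\,\bar\otimes\,B(L^2(\bbR))$, and $P$ is the fixed point
algebra of the dual action on $Q$ (\cite{Tak}). Invariant means give conditional
expectations onto both, and the second one shows that $Q$ is not injective.

Since $Q$ is semifinite, $pQp$ is non-injective for some finite projection $p\in Q$.
Let $R$ be a maximal injective von Neumann subalgebra of $pQp$. By Connes' theorem
(\cite{Con}; see \cite[Chapter~XVI]{Tak}) it is the weak closure of a separable AF
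algebra, and AF algebras are singly generated (\cite{Thi}). Adjoining to $R$ a
self-adjoint element of $pQp\setminus R$, we obtain a finite non-injective algebra $N$
generated by three self-adjoint elements. It is the range of a conditional expectation
on $pQp$, and hence on $pMp$.

Choose $z$ and $u_1,\dots,u_m\in Nz$ as in the first fact above. A tracial state of
$Nz$, composed with the expectation, is a state on $zMz$ that is invariant under every
$\Ad u_i$. By Day's convexity argument there are normal states $\omega$ on $zMz$ for
which $\max_i\|\omega\circ\Ad u_i-\omega\|$ is arbitrarily small. By the
Powers--St\o rmer inequality, the unit vectors representing these states in the
positive cone are almost fixed by every $u_iJu_iJ$. So $\|\sum_iu_iJu_iJ\|=m$.

Finally, regard $M_3(N)$ as a subalgebra of $M$ by means of $(e_{ij})_{i,j\leq3}$. By
Lemma~\ref{L.pack} it is the weak closure of $C^*(y)$ for some $y$ of norm at most
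$1/4$. Let $e=e_{44}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.one}(3)]
Let $A$ be separable and not nuclear. By \cite{CE} it has a factor representation
$\pi$ such that $M=\pi(A)''$ is not injective, and $M$ has separable predual. Put $M$
in standard form, apply Lemma~\ref{L.vN}, and let
\[
\textstyle v_i=Ju_iJ\in M',\qquad
\theta=(m\|\sum_iu_i\otimes\bar u_i\|)^{1/2}<m.
\]
By \eqref{E.CS}, $\|\sum_ia_i\otimes v_i\|\leq\theta$ for all contractions
$a_i\in A$. If $\varphi\colon A\to M_k$ and $\psi\colon M_k\to A$ are c.p.c., then
$a\otimes v\mapsto\pi(\psi\varphi(a))v$ is contractive on $A\otimes_{\min}M'$, because
it factors through $M_k\otimes M'$. Therefore
\begin{equation}\label{E.upper}
\textstyle\|\sum_i\pi(\psi\varphi(a_i))v_i\|\leq\theta
\qquad\text{for all contractions }a_1,\dots,a_m\in A.
\end{equation}

Fix $\theta'$ with $\theta<\theta'<m$. By Kaplansky's density theorem there are
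$r_1,\dots,r_m$ in the unit ball of $\cU$ with $\|\sum_ir_i(y)v_i\|>\theta'$. Choose
$p_{j(i)}$ so close to $r_i(g)\in\cU$ that
\begin{equation}\label{E.lower}
\textstyle\|\sum_ip_{j(i)}(x')v_i\|>\theta'
\end{equation}
for every contraction $x'\in M$ with $g(x')=y$.

Now fix $n$. The factor $eMe$ is not of type I, so it contains a copy of
$M_{d(n+1)}$. By Lemma~\ref{L.side} there is a contraction $x'\in M$ such that
$g(x')=y$ and $q_1(x')$ is $(n+1)$-universal. By Kaplansky's theorem, $x'$ is a
$*$-strong limit of elements $\pi(x)$ with $x$ a contraction in $A$. By
Lemma~\ref{L.universal}(1) we can choose $x$ so that $q_1(x)$ is $n$-universal and
\eqref{E.lower} holds with $\pi(x)$ in place of $x'$. Comparison with \eqref{E.upper}
gives
\[
\textstyle\sum_i\|\psi\varphi(p_{j(i)}(x))-p_{j(i)}(x)\|>\theta'-\theta
\]
for all $\varphi$ and $\psi$. Thus $\nu(x)\geq(\theta'-\theta)/(m\max_ij(i))$. This
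bound does not depend on $n$, and Lemma~\ref{L.t}(3) applies.
\end{proof}

\begin{prop}\label{P.optimal}
None of the three classes in Theorem~\ref{T.one} is characterized by omitting types
without free variables, or by omitting quantifier-free types.
\end{prop}

\begin{proof}
A class of the first kind is closed under elementary equivalence of separable
algebras. The CAR algebra belongs to all three classes, and it contains an
$n$-universal element for each $n$. Its ultrapower therefore has a separable
elementary submodel with an element that is $n$-universal for all $n$, and this
submodel is not exact. A class of the second kind is closed under taking subalgebras,
but the CAR algebra has non-nuclear subalgebras (\cite{Bla}).
\end{proof}

\section{Proofs of Theorem~\ref{T.classes} and Theorem~\ref{T.exact}}
\label{S.classes}

\begin{proof}[Proof of Theorem~\ref{T.classes}]
Clearly (2) implies (1). Assume (1). A type realized in an elementary submodel of $A$
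is realized in $A$, so $\cK$ is closed under elementary submodels. A type is given by
countably many conditions. The algebra $A_\xi$ realizes it if and only if there is a
Cauchy sequence of tuples of polynomials whose limit satisfies these conditions. This
is an analytic statement about $\xi$, and (3) follows.

Assume (3). Let $P_0\subseteq S_1$ be the set of types of contractions $x\in A$ such
that $C^*(x)$ is an elementary submodel of $A$ and $C^*(x)\notin\cK$. By the
Tarski--Vaught test, the first requirement says that
\[
\inf_{\|y\|\leq1}\phi(p_{j_1}(x),\dots,p_{j_k}(x),y)
=\inf_j\phi(p_{j_1}(x),\dots,p_{j_k}(x),p_j(x))
\]
for all $\phi$ in a countable dense set of formulas and all $j_1,\dots,j_k$. This is a
Borel condition on the type of $x$. The second requirement is analytic, since the
code of the sequence $(x,0,0,\dots)$ depends continuously on the type of $x$. So $P_0$
is analytic. Members of $\cK$ omit $P_0$ by (3), and every singly generated algebra
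outside $\cK$ realizes it.

In the AF case let $P=P_0$. Every AF algebra outside $\cK$ realizes $P$, because AF
algebras are singly generated (\cite{Thi}). In the $\cZ$-stable case, recall that
being unital and $\cZ$-stable is axiomatizable among separable algebras
(\cite[\S 2.5]{Memoir}), and that such algebras are singly generated (\cite{TW}). Let
$P$ be the union of $P_0$ with the open set of types that violate one of these
axioms. Then every separable algebra outside $\cK$ realizes $P$. In both cases the
members of $\cK$ are exact and omit $P$, so they omit the $2$-type $P^\sharp$ of
Proposition~\ref{P.analytic}.

Subhomogeneous algebras need a separate type. Let $T_n$ witness tameness in the AF
case, and let $T_n=\emptyset$ in the $\cZ$-stable case. Let $C_n\subseteq S_1$ be the
set of types of elements of $d(n)$-subhomogeneous models of $T_{d(n)}$. It is closed,
because $d(n)$-subhomogeneity is expressed by the Amitsur--Levitzki identity. No
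member of $\cK$ realizes $C_n$. By Lemma~\ref{L.universal}(3), members of $\cK$
therefore omit
\[
\bs=\bigcap_n\bigl(\{q_1(x)\text{ is $n$-universal}\}\cup C_n\bigr).
\]
Suppose that $A\notin\cK$ is subhomogeneous, and in the AF case suppose also that $A$
is AF. Let $k$ be the largest dimension of an irreducible representation of $A$. By
Lemma~\ref{L.clocks}(1) there is $x\in A$ such that $q_1(x)$ is $n$-universal whenever
$d(n)\leq k$. If $d(n)>k$, then the type of $x$ is in $C_n$. So $x$ realizes $\bs$.

Regard $1$-types as $2$-types by adding a dummy variable. The required type is
$P^\sharp\cup\bs\cup\bt(\delta)$ in the AF case and $P^\sharp\cup\bs$ in the
$\cZ$-stable case. Members of $\cK$ omit it. In the AF case, a separable algebra that
is not AF realizes $\bt(\delta)$. Every other separable algebra outside $\cK$ realizes
$\bs$ if it is subhomogeneous, and $P^\sharp$ if it is not.
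\end{proof}

To see that tameness is needed, consider the class of infinite-dimensional
commutative AF algebras. It satisfies (3). A single type that is realized in every
$\bbC^k$ is realized in a nonprincipal ultraproduct of these algebras, and hence in a
separable elementary submodel of it. That submodel is commutative, infinite-dimensional
and of real rank zero, so it belongs to the class. Thus (2) fails.

\begin{proof}[Proof of Theorem~\ref{T.exact}]
Call a tuple $(a_1,\dots,a_m)$ \emph{exact} if for every $\e>0$ there are $k$ and
$\beta_1,\dots,\beta_m\in M_k$ such that
\[
\textstyle\bigl|\,\|\sum_ia_i\otimes\alpha_i\|-\|\sum_i\beta_i\otimes\alpha_i\|\,\bigr|
\leq\e\sum_i\|\alpha_i\|
\]
for all $l$ and all $\alpha_1,\dots,\alpha_m\in M_l$. By the local characterization of
exactness due to Kirchberg and Pisier (\cite[Chapter~17]{Pis}), a C*-algebra is exact
if and only if all of its tuples are exact.

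It suffices to consider rational $\e$ and matrices with entries in $\bbQ+i\bbQ$. The
norm of $Y=\sum_ia_i\otimes\alpha_i$ is a Borel function on $\Xi_m$, since it is the
limit of the $2n$-th roots of the largest norm of an entry of $(Y^*Y)^n$. So the set
$P_m\subseteq\Xi_m$ of quantifier-free types of non-exact tuples is Borel (compare
\cite[\S 2]{GS}).

An exact algebra omits every $P_m$, and hence every $P_m^\sharp$. A non-exact algebra
realizes some $P_m$ and is not subhomogeneous, so it realizes $P_m^\sharp$.
\end{proof}

\section{The bootstrap class}\label{S.UCT}

The plan is to replace each algebra, continuously in its code, by a KK-equivalent
simple purely infinite algebra, for which the UCT becomes a local approximation
property. A replacement of this kind for continuous fields of nuclear algebras appears
in \cite{Dad09}. A \emph{Kirchberg algebra} is a separable, simple, nuclear, purely
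infinite C*-algebra. We use the following results.

\begin{enumerate}
\item[(a)] A separable unital continuous field of nonzero C*-algebras over a compact
metrizable space admits a continuous field of faithful states
(\cite[Th\'eor\`eme~3.3]{Blan}).
\item[(b)] Let $B$ be separable and unital, and let it act faithfully on a separable
Hilbert space $H$, with no nonzero element acting compactly. The Toeplitz--Pimsner
algebra of the correspondence $H\otimes B$ is simple, purely infinite and
KK-equivalent to $B$. It is nuclear if $B$ is, and it has a conditional expectation
onto $B$ (\cite{Kum}, \cite{Pim}).
\item[(c)] Kirchberg algebras with the UCT and finitely generated K-theory are weakly
semiprojective (\cite{Spi}). Every unital Kirchberg algebra with the UCT is an
inductive limit of such algebras. The latter follows from the Kirchberg--Phillips
theorem (\cite[\S 8.4]{Ror}) by exhausting the K-groups by finitely generated
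subgroups.
\item[(d)] A separable nuclear C*-algebra satisfies the UCT if each of its finite
subsets can be approximated arbitrarily well from subalgebras that satisfy the UCT
(\cite[Theorem~1.1]{Dad03}).
\end{enumerate}

\begin{lemma}\label{L.replace}
There is a continuous map $\tau\colon\Xi\to\Xi$ such that $A_{\tau(\xi)}$ is always
unital, simple and purely infinite, and it is in the bootstrap class if and only if
$A_\xi$ is.
\end{lemma}

\begin{proof}
The algebras $A_\xi^+$ form a separable unital continuous field over $\Xi$. Indeed,
for a polynomial $a$ and a scalar $\lambda$ the quantity
\[
\|\lambda+a\|^2=|\lambda|^2+\|(\bar\lambda a+\lambda a^*+a^*a)_+\|
\]
is continuous in $\xi$. Let $(\varphi_\xi)$ be a continuous field of faithful states,
given by~(a). Let $D_\xi$ be the universal unital C*-algebra generated by a unital
copy of $A_\xi^+$ and isometries $s_1,s_2,\dots$ subject to
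\[
s_i^*bs_j=\begin{cases}\varphi_\xi(b)1&\text{if }i=j,\\0&\text{if }i\neq j,\end{cases}
\qquad b\in A_\xi^+.
\]
This is the Toeplitz--Pimsner algebra of $H\otimes A_\xi^+$, where $H$ is the sum of
countably infinitely many copies of the GNS space of $\varphi_\xi$. The isometry $s_i$
corresponds to the $i$-th cyclic vector tensored with $1$. By (b), $D_\xi$ is simple
and purely infinite, it is nuclear if and only if $A_\xi$ is, and it is KK-equivalent
to $A_\xi\oplus\bbC$.

Let $\tau(\xi)$ be the code of the sequence that lists the unit, the generators of
$A_\xi$, and the $s_i$ in a fixed order. Suppose that $\xi_n\to\xi$, and let $\cV$ be
a nonprincipal ultrafilter on $\bbN$. The generators in the ultraproduct
$\prod_\cV D_{\xi_n}$ satisfy the relations of $D_\xi$. So there is a unital
$*$-homomorphism $D_\xi\to\prod_\cV D_{\xi_n}$ that matches the generators. It is
isometric because $D_\xi$ is simple. Hence $\lim_\cV\tau(\xi_n)=\tau(\xi)$ for every
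$\cV$, and $\tau$ is continuous.
\end{proof}

The next lemma is an instance of Vaught's category argument (\cite{Vau}).

\begin{lemma}\label{L.Gdelta}
Every $G_\delta$ class is definable by uniform families of existential formulas.
\end{lemma}

\begin{proof}
Let $\cK$ be $G_\delta$. There are continuous functions $f_l\colon\Xi\to[0,1]$ such
that $A_\xi\in\cK$ if and only if $f_l(\xi)>0$ for all $l$. For a sequence
$\bar y=(y_1,y_2,\dots)$ of contractions write $f_l(\bar y)$ for the value of $f_l$ at
its code. By the Stone--Weierstrass theorem this is a uniform limit of quantifier-free
formulas. Hence
\[
\psi_{l,m,j}(x_1,\dots,x_m)=\inf_{\bar y}\Bigl(\max_{i\leq m}\|x_i-y_i\|
+\max\bigl(0,1-jf_l(\bar y)\bigr)\Bigr)
\]
is a uniform limit of existential formulas, and it is $1$-Lipschitz. We claim that a
separable algebra $A$ is in $\cK$ if and only if $\inf_j\psi_{l,m,j}$ vanishes on $A$
for all $l$ and $m$.

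If $A\in\cK$, extend $\bar x$ to a sequence $\bar y$ that generates $A$. Then
$f_l(\bar y)>0$, so $\psi_{l,m,j}(\bar x)=0$ for large $j$.

Suppose that $A\notin\cK$. The generating sequences form a dense $G_\delta$ subset of
the Polish space of all sequences of contractions in $A$, and on each of them some
$f_l$ vanishes. By the Baire category theorem some $f_l$ vanishes on a set of the form
$\{\bar y:\max_{i\leq m}\|x_i-y_i\|<\e\}$, with $0<\e\leq1$. Then
$\psi_{l,m,j}(\bar x)\geq\e$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.UCT}]
For a finite set $E$ of polynomials and $k\in\bbN$, let $U_{E,k}$ be the set of
$\eta\in\Xi$ with the following property. There are a Kirchberg algebra $D$, with the
UCT and finitely generated K-theory, and a $*$-homomorphism
$\theta\colon D\to A_\eta$ such that $\dist(a,\theta(D))<1/k$ for all $a\in E$.

This set is open. If $\eta_n\to\eta\in U_{E,k}$, then $A_\eta$ embeds into
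$\prod_nA_{\eta_n}/\bigoplus_nA_{\eta_n}$ by matching the generators. By weak
semiprojectivity $\theta$ lifts to a sequence of $*$-homomorphisms
$D\to A_{\eta_n}$, and these show that $\eta_n\in U_{E,k}$ for large $n$.

Let $G=\bigcap_{E,k}U_{E,k}$. If $A_\xi$ is in the bootstrap class, then
$A_{\tau(\xi)}$ is a unital Kirchberg algebra with the UCT, and $\tau(\xi)\in G$ by
(c). Conversely, suppose that $\tau(\xi)\in G$. Each $\theta(D)$ is zero or isomorphic
to $D$, so $A_{\tau(\xi)}$ is locally approximated by nuclear subalgebras with the
UCT. It is therefore nuclear, and it satisfies the UCT by (d). By
Lemma~\ref{L.replace}, $A_\xi$ is in the bootstrap class.

So the codes of the bootstrap class form the $G_\delta$ set $\tau^{-1}(G)$, and
Lemma~\ref{L.Gdelta} completes the proof.
\end{proof}

\begin{coro}\label{C.classifiable}
The class of separable, unital, simple, nuclear, $\cZ$-stable C*-algebras that satisfy
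the UCT is characterized by omitting a single type in two variables.
\end{coro}

\begin{proof}
Being unital and $\cZ$-stable is axiomatizable among separable algebras, and the
failure of an axiom is a countable union of types. Simplicity of unital algebras is
characterized by omitting countably many types (\cite[Theorem~5.7.3]{Memoir}). By
Theorem~\ref{T.UCT} the class satisfies (1) of Theorem~\ref{T.classes}.
\end{proof}

\section{Concluding remarks}

Separability plays no essential role in Theorem~\ref{T.one}. By the
L\"owenheim--Skolem theorem, the same three types characterize the locally
finite-dimensional, the locally matricial, and the nuclear algebras of any density
character.

Several questions remain. The type $\bt(\delta)$ contains $\{\delta\geq1/10\}$, which
is essentially one of the types in the original list of \cite{CCF}. Does a type of
this simpler form suffice? That is, is there $\gamma>0$ such that a separable
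C*-algebra is AF whenever each of its contractions is within $\gamma$ of a
finite-dimensional subalgebra? We have been unable to decide this. Can the two
variables in Theorem~\ref{T.classes} be reduced to one? Is there a single type for
exactness, or for the whole bootstrap class? For exactness,
Proposition~\ref{P.analytic} would give a positive answer if every non-exact
C*-algebra had a non-exact singly generated subalgebra.

\end{document}
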